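\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Veff}{V_{\rm eff}}

\title{Exact solution and rigorous effective dynamics of the\\
Yang--Ding--Ma regularization in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yang--Ding--Ma regularization of Loop Quantum Cosmology, also called
mLQC-II, leads to an evolution operator which is a difference operator of the
fourth order. Its quantum trajectories have so far been obtained from
semiclassical expansions of the expectation value of the volume. Here the model
is solved exactly. An explicit unitary map carries it to solvable LQC, and its
normalized eigenfunctions are found in closed form. The expectation value of the
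volume turns out to be infinite at all but at most one value of the scalar
field. In its place we determine the whole probability distribution of the
volume. For every state with finite dispersion of the field momentum it is that
of an ensemble of effective trajectories, up to an explicit error which does not
depend on time. The energy density has spectrum exactly $[0,\rho_c^{II}]$.
Finally a cosmological constant is included: self-adjointness is classified for
all its values, and for negative values the evolution is shown to be exactly
periodic.
\end{abstract}

\section{Introduction}

General Relativity traces the expansion of the Universe back to a singularity,
where it ceases to apply. Loop Quantum Cosmology (LQC) studies this regime by
quantizing symmetric spacetimes with the methods of Loop Quantum Gravity. For
the flat isotropic universe with a massless scalar field the singularity is
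replaced by a bounce \cite{APS}, and with a suitable factor ordering the model
can be solved analytically \cite{ACS}. We call that version sLQC.

Before quantization the Hamiltonian constraint must be written in terms of
holonomies, and this can be done in several ways. Yang, Ding and Ma \cite{YDM}
proposed two alternatives to the mainstream choice. The first, mLQC-I, was
analyzed in \cite{ADLP}. The second, mLQC-II, was at first studied through its
effective dynamics \cite{LSW}, on which current phenomenology still relies
\cite{JS}. Its difference equation has exponentially growing solutions
\cite{SS}. Its quantum theory was examined by Kowalczyk \cite{K}, who concluded
from a deficiency analysis that the evolution operator is essentially
self-adjoint on the lattice through zero volume. He also expanded the
expectation value of the volume in moments and recovered the effective
trajectory as the leading term. Kowalczyk and Paw{\l}owski \cite{KP} added an
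eigenbasis in the momentum representation and a systematic version of the
expansion, valid in the approximation of large field momentum. The deficiency
analysis was extended to an arbitrary weight of the Lorentzian term in
\cite{GMM}.

There is a reason to distrust such expansions. Kami\'nski \cite{Kam} proved that
in mainstream LQC the evolution makes the expectation value of the volume
infinite; see also \cite{KKL}, and \cite{EN} for possible ways around this. His
theorem concerns second order difference operators. He left open the case of the
regularizations of \cite{YDM}, and he conjectured that the logarithm of the
volume is well behaved.

The goal of this paper is to replace the approximate description of mLQC-II by
exact statements. The main one is Theorem~\ref{th:main}. It compares the quantum
distribution of the volume with the effective trajectories, with an explicit
error bound valid at all times. As far as we know, no such bound was available
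even for sLQC, which is included as a special case. It rests on an exact
diagonalization (Theorems~\ref{th:equiv} and \ref{th:spec}). The
$\mathfrak{su}(1,1)$ algebra behind the diagonalization is known in LQC
\cite{LM,BL}, as are the exact eigenfunctions of sLQC \cite{ACH,Craig}. What is
new is that a single element of the group maps one regularization to the other,
also in the presence of a cosmological constant.

Section~\ref{sec:form} fixes the notation. In Section~\ref{sec:main} we study
the evolution operator in three representations, then the dynamics and its
relation to the effective dynamics, and lastly the cosmological constant.
Section~\ref{sec:concl} compares the regularizations. The textbook results we
use are stated in the Appendix and referred to as (A1)--(A4).

\section{Formalism}\label{sec:form}

\subsection{Loop Quantum Cosmology}

The gravitational Hilbert space has an orthonormal basis $|v\rangle$, $v\in\R$,
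on which the volume and the holonomy $N=e^{ib/2}$ act by
\begin{equation}
V|v\rangle=\alpha|v|\,|v\rangle,\qquad N|v\rangle=|v+1\rangle,\qquad
\alpha=2\pi G\hbar\gamma\sqrt\Delta .
\end{equation}
Here $\gamma$ is the Barbero--Immirzi parameter and $\Delta$ is the area gap. We
put $\beta=\sqrt{12\pi G}$ and $\rho_c=3/(8\pi G\gamma^2\Delta)$, so that
$8\alpha^2\rho_c=\beta^2\hbar^2$. With a massless scalar field $\phi$ the
constraint reads $p_\phi^2=\Theta$. Writing $\Theta=\beta^2\hbar^2T$ and
$\tau=\beta\phi$, the physical (positive frequency) states evolve by
\begin{equation}\label{evol}
\Psi_\tau=e^{i\tau\sqrt T}\,\Psi_0 .
\end{equation}

\subsection{Second modification of Loop Quantum Cosmology}

With $s=4(1+\gamma^2)/\gamma^2$, the evolution operator of mLQC-II is
\cite{K,KP}\footnote{The overall factor printed in the volume representation in
\cite{K,KP} is $-3\pi G\hbar^2\gamma^2$. We use the factor that agrees with the
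form $\Theta=-12\pi G\hbar^2\partial_x^2$ and with the effective Hamiltonian
used in \cite{K}.}
\begin{equation}\label{Theta}
\Theta=\tfrac34\pi G\hbar^2\gamma^2\sqrt{|v|}\Big(N^2|v|N^2-sN|v|N+2(s-1)|v|
-sN^{-1}|v|N^{-1}+N^{-2}|v|N^{-2}\Big)\sqrt{|v|}.
\end{equation}
Set $n=v/2$, $g=\gamma^2$, $a=\sqrt{1+g}$, and
\begin{equation}
F(b)=2(1-\cos b)+g(1-\cos b)^2=\sum_{|j|\le2}F_je^{ijb}.
\end{equation}
Thus $F_0=2+\frac32g$, $F_{\pm1}=-(1+g)$, $F_{\pm2}=\frac14g$, and the range of
$F$ is $[0,4a^2]$. A cosmological constant enters through
$\lambda=\Lambda/(8\pi G\rho_c)$, and $T$ becomes
\begin{equation}\label{T}
T_{g,\lambda}|n\rangle=\sum_{|j|\le2}F_j\sqrt{|n(n+j)|}\,\big|n+\tfrac j2\big|\;
|n+j\rangle-\lambda n^2|n\rangle .
\end{equation}
It is defined on finitely supported states. We abbreviate $T=T_{g,0}$ and treat
$g\ge0$ as a free parameter. For $g=0$, \eqref{T} is the operator of sLQC on the
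lattice $v=4n$, with $\lambda=4\Lambda/(8\pi G\rho_c)$. Every statement below
therefore applies to sLQC after replacing $\alpha$ by $2\alpha$.

The operator \eqref{T} preserves each lattice $n\in\epsilon+\mathbb Z$. For
$\epsilon=0$ it also preserves the sectors $n>0$, $n=0$ and $n<0$. Except in
Section~\ref{sec:vol} we work, as in \cite{K}, in the sector
$\mathcal H=\ell^2(\{1,2,\dots\})$, where $V=2\alpha n$. We denote by
$\mathcal D\subset\mathcal H$ the finitely supported sequences. The rapidly
decreasing sequences belong to the domain of the closure
$\overline T_{g,\lambda}$, because the matrix \eqref{T} is banded and its
entries are $O(n^2)$.

The effective dynamics is generated by $p_\phi=\beta\hbar\,n\sqrt{F(b)-\lambda}$.
For $\lambda=0$ the trajectory with $p_\phi=\beta\hbar k_0$ that bounces at
$\tau=0$ is \cite{K}
\begin{equation}\label{Veff}
\Veff(\tau)=2\alpha k_0\,h(\tau),\qquad
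h(x)=\frac1{2a}\,(1+g\tanh^2x)\cosh x ,
\end{equation}
and the density at the bounce is $\rho_c^{II}=4a^2\rho_c$. Since
$2g|\tanh x|\le\sqrt g\,(1+g\tanh^2x)$, we have
\begin{equation}\label{M}
|(\ln h)'|\le M:=1+\sqrt g .
\end{equation}

\section{Exact solution of mLQC-II}\label{sec:main}

\subsection{$\Theta$ in volume representation}\label{sec:vol}

We begin with self-adjointness, on an arbitrary lattice. Let
$S=|n|\,(F(b)-\lambda)\,|n|$, where $e^{ib}$ is the shift $n\mapsto n+1$. With
$p=n+j/2$, the entries of $T_{g,\lambda}-S$ are
\[
F_j\sqrt{|p^2-j^2/4|}\,\Big(|p|-\sqrt{|p^2-j^2/4|}\Big),
\]
and their modulus is at most $|F_j|j^2/4$. So $T_{g,\lambda}-S$ is bounded, and
by (A1) it suffices to study $S$.

Let $\lambda\le0$, so that $S\ge0$, and suppose that $\psi\in\ell^2$ satisfies
$(S^*+1)\psi=0$. Take the cutoff $\eta_n=\min\{1,\max\{0,2-|n|/R\}\}$.
Subtracting ${\rm Re}\langle\eta^2\psi,(S^*+1)\psi\rangle=0$ gives
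\begin{equation}
\|\eta\psi\|^2\le\langle\eta\psi,(S+1)\eta\psi\rangle
=-\frac12\sum_{m,n}S_{mn}(\eta_m-\eta_n)^2\,\overline{\psi_m}\psi_n .
\end{equation}
The nonzero terms have $|m-n|\le2$ and $R-2\le|m|,|n|\le2R+2$. For them
$S_{mn}=O(R^2)$ and $(\eta_m-\eta_n)^2\le4/R^2$. The right side is thus at most
${\rm const}\sum_{|n|\ge R-2}|\psi_n|^2$, which tends to zero as $R\to\infty$.
Hence $\psi=0$ and (A1) applies. For $\lambda\ge4a^2$ the same argument works
for $-S$. We have shown:

\begin{theorem}\label{th:sa}
If $\lambda\le0$ or $\lambda\ge4a^2$, then $T_{g,\lambda}$ is essentially
self-adjoint on every lattice. It is therefore essentially self-adjoint on the
whole gravitational Hilbert space, and on $\mathcal H$.
\end{theorem}

\subsection{$\Theta$ in Laguerre representation}\label{sec:lag}

We identify $\mathcal H$ with $L^2(\R_+,dy/y)$ by sending $|n\rangle$ to
\begin{equation}
\ell_n(y)=\frac{2y}{\sqrt n}\,e^{-y}L^{(1)}_{n-1}(2y).
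\end{equation}
Consider the operators
\begin{equation}
A=y,\qquad B=-y\,\partial_y^2,\qquad K=-iy\,\partial_y,\qquad\text{for which}\quad AB+BA=2K^2 .
\end{equation}
By (A3) we have $n=\frac12(A+B)$ and
\[
A\ell_n=n\ell_n-\tfrac12\sqrt{n(n+1)}\,\ell_{n+1}-\tfrac12\sqrt{n(n-1)}\,\ell_{n-1}.
\]
Multiplying out these tridiagonal matrices, we find that $An+nA$ has the form
\eqref{T} with $F$ replaced by $2(1-\cos b)$, and that $A^2$ has this form with
$F$ replaced by $(1-\cos b)^2$. Therefore $T=An+nA+gA^2$, and on $\mathcal D$
\begin{equation}\label{Liou}
T=K^2+a^2A^2=-(y\partial_y)^2+a^2y^2,\qquad 4n^2=A^2+B^2+2K^2 .
\end{equation}
This is the Hamiltonian of Liouville quantum mechanics. The regularization only
sets the strength of the potential, which can be changed by rescaling $y$.

The same holds with a cosmological constant. By \eqref{Liou},
\begin{equation}\label{TABK}
T_{g,\lambda}=\big(1-\tfrac\lambda2\big)K^2+\big(a^2-\tfrac\lambda4\big)A^2-\tfrac\lambda4B^2 .
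\end{equation}
Conjugation with the unitary dilation $(U_t\psi)(y)=\psi(ty)$ maps $(A,B,K)$ to
$(tA,B/t,K)$. For $1+g\lambda>0$ put
\begin{equation}\label{par}
\nu=\sqrt{1+g\lambda},\qquad \lambda'=2-\frac{2-\lambda}{\nu},\qquad
t^2=1+\frac{2g}{1+\nu}.
\end{equation}
Using $g\lambda=(\nu-1)(\nu+1)$ one checks that
\begin{equation}\label{three}
\nu\big(1-\tfrac{\lambda'}2\big)=1-\tfrac\lambda2,\qquad
\nu\big(1-\tfrac{\lambda'}4\big)t^2=a^2-\tfrac\lambda4,\qquad
\nu\lambda't^{-2}=\lambda .
\end{equation}
So $T_{g,\lambda}=\nu\,U_tT_{0,\lambda'}U_t^{-1}$ as differential expressions.

It remains to compare the domains. The generating function in (A3) gives
\begin{equation}\label{genL}
\sum_{n\ge1}\sqrt n\,z^{n-1}\ell_n(y)=\frac{2y}{(1-z)^2}\,e^{-y\zeta},\qquad
\zeta=\frac{1+z}{1-z},\quad|z|<1 .
\end{equation}
Differentiating at $z=(t-1)/(t+1)$ shows that each function $y^me^{-ty}$,
$m\ge1$, has exponentially decaying coefficients. Hence $U_t\mathcal D$ lies in
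the domain of $\overline T_{g,\lambda}$. On that domain
$\overline T_{g,\lambda}$ acts by the differential expression \eqref{TABK},
because convergence in $L^2$ implies convergence of distributions. It follows
that $\nu U_t\overline T_{0,\lambda'}U_t^{-1}\subset\overline T_{g,\lambda}$.
The same argument with $U_t^{-1}=U_{1/t}$ gives the opposite inclusion.

\begin{theorem}\label{th:equiv}
For $1+g\lambda>0$, with the parameters \eqref{par},
\[
\overline T_{g,\lambda}=\nu\,U_t\,\overline T_{0,\lambda'}\,U_t^{-1}.
\]
In particular, for $\Lambda=0$ the dilation by $t=\sqrt{1+\gamma^2}$ maps the
evolution of sLQC exactly onto that of mLQC-II. In the sLQC picture the volume
of mLQC-II is the operator $\alpha(A/t+tB)$.
\end{theorem}

From now on $\lambda=0$, until Section~\ref{sec:Lambda}, and $T$ also denotes
its closure.

\subsection{$\Theta$ in momentum $b$ representation}\label{sec:b}

The functions $\ell_n$ lie in the maximal domain of the differential operator
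\eqref{Liou}, which is self-adjoint by (A4). By Theorem~\ref{th:sa} this
operator equals $T$. Thus (A4) diagonalizes $T$, with the real eigenfunctions
\[
e_k(n)=-\frac{\sqrt{2k\sinh\pi k}}{\pi}\int_0^\infty\ell_n(y)K_{ik}(ay)\,\frac{dy}y ,\qquad k>0,
\]
where $K_{ik}$ is the modified Bessel function and the sign is a convention.

For $|z|<1$ define $w(z)$ by
\begin{equation}\label{w}
a\cosh w=\frac{1+z}{1-z},\qquad|{\rm Im}\,w|<\frac\pi2 .
\end{equation}
This fixes $w$ up to a sign, so $\cos kw(z)$ is holomorphic in the disc. We now
integrate \eqref{genL} against $K_{ik}(ay)\,dy/y$. This may be done term by
term, since $|\ell_n(y)|\le2\sqrt n\,y$ and $K_{ik}$ is integrable. The Laplace
transform in (A4) gives
\begin{equation}\label{gen}
\sum_{n\ge1}\sqrt n\,e_k(n)z^{n-1}=c_k\,\partial_z\cos kw(z),\qquad
c_k=\sqrt{\frac2{k\sinh\pi k}} .
\end{equation}
Equivalently $e_k(n)=c_kd_k(n)$, where $d_k(n)$ is $\sqrt n$ times the $n$-th
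Taylor coefficient of $\cos kw(z)$. Note that $d_k(n)$ is even and entire in
$k$.

We need a bound on $d_k(n)$. Let $0<\delta<1$, and let $k$ range over a bounded
subset of the strip $|{\rm Im}\,k|\le\delta$. Then
\[
\Big|\frac{\sin kw}{\sinh w}\Big|\le{\rm const}\;e^{-(1-\delta)|{\rm Re}\,w|},\qquad
\frac2{|1-z|}=|1+a\cosh w|\le(1+a)\,e^{|{\rm Re}\,w|}.
\]
Since $\partial_zw=2/[a(1-z)^2\sinh w]$, it follows that
$|\partial_z\cos kw|\le{\rm const}\,|1-z|^{-1-\delta}$. Cauchy's formula on the
circle $|z|=n/(n+1)$ then yields
\begin{equation}\label{growth}
|d_k(n)|\le{\rm const}\;n^{\delta-1/2}.
\end{equation}

\begin{theorem}\label{th:spec}
The spectrum of $T$ on $\mathcal H$ is $[0,\infty)$, simple and purely
absolutely continuous. With $e_k(n)$ given by \eqref{gen}, the map
$\psi\mapsto\tilde\psi(k)=\sum_ne_k(n)\psi_n$ extends to a unitary map onto
$L^2(\R_+,dk)$ which turns $T$ into multiplication by $k^2$.
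\end{theorem}

We call $\tilde\psi$ the profile of $\psi$. The theorem also removes the
instability found in \cite{SS,K}. Expanding \eqref{gen} at $z=0$, where
$w=i\arctan\gamma$, gives
\begin{equation}
\frac{e_k(n=2)}{e_k(n=1)}=\frac{\sqrt2}{\gamma^2}
\Big(1+\gamma^2-k\gamma\coth(k\arctan\gamma)\Big).
\end{equation}
By \eqref{growth}, these initial data do not excite the exponentially growing
solution.

Next we pass to the circle $z=e^{ib}$, $0<b<2\pi$. There \eqref{w} is solved by
$w=x-i\pi/2$, where
\begin{equation}\label{x}
\cot\frac b2=-a\sinh x,\qquad \frac{dx}{db}=\frac1{\sqrt F}=h(x).
\end{equation}
This $x$ is the variable used in \cite{K,KP}. For $u\in C_c^\infty(\R)$ define a
state $Ju\in\mathcal H$ by
\begin{equation}\label{J}
(Ju)_n=\sqrt n\,[u]_n,\qquad
[u]_n=\frac1{\sqrt{2\pi}}\int_0^{2\pi}u(x(b))\,e^{-inb}\,db,\qquad n\ge1 .
\end{equation}
The coefficients $[u]_n$ decrease rapidly. On compact subsets of $0<b<2\pi$, by
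\eqref{gen}, the Abel means of $\sum_n\sqrt n\,e_k(n)e^{inb}$ converge uniformly
to
\[
-ic_k\,\partial_b\cos k\big(x-\tfrac{i\pi}2\big)
=h(x)\Big(\sqrt{\kappa(k)}\,e^{ikx}-\sqrt{\kappa(-k)}\,e^{-ikx}\Big),\qquad
\kappa(k)=\frac k{1-e^{-2\pi k}} .
\]
Integrating the complex conjugate against $u$ gives the exact profile of $Ju$:
\begin{equation}\label{prof}
\widetilde{Ju}(k)=\sqrt{\kappa(k)}\,\hat u(k)-\sqrt{\kappa(-k)}\,\hat u(-k),\qquad
\hat u(k)=\frac1{\sqrt{2\pi}}\int u(x)e^{-ikx}dx .
\end{equation}
In \cite{K} positive $v$ is identified with positive frequency in $x$. By
\eqref{prof} this is correct only up to terms of relative order $e^{-\pi k}$.

Since $\kappa(k)=\frac k2+\frac k2\coth\pi k$, we have on the whole real line
\begin{equation}\label{kappa}
\kappa>0,\qquad\kappa(k)>k,\qquad0<\kappa'<1 .
\end{equation}
In particular $J$ extends to a bounded map from the Sobolev space $H^1(\R)$ to
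$\mathcal H$, and \eqref{prof} remains valid there.

\subsection{Dynamics}\label{sec:dyn}

By Theorem~\ref{th:spec}, the solution of \eqref{evol} has the profile
$e^{ik\tau}\tilde\psi(k)$. We first look at the energy density
\[
\rho=\tfrac12V^{-1}\Theta V^{-1}=\rho_c\,n^{-1}Tn^{-1}.
\]
For $\psi\in\mathcal D$, \eqref{Liou} gives $\langle\psi,T\psi\rangle\ge0$ and
\[
\langle\psi,(4a^2n^2-T)\psi\rangle=a^2\|B\psi\|^2+(2a^2-1)\|K\psi\|^2\ge0 .
\]
So $0\le\rho\le4a^2\rho_c$. By Section~\ref{sec:vol}, $n^{-1}Tn^{-1}$ differs by
a compact operator from the Toeplitz matrix with symbol $F$. The essential
spectrum of that matrix is the range of $F$, so the spectrum of $\rho$ fills the
whole interval.

We turn to the volume, and adapt the analyticity argument of \cite{Kam}. Suppose
that $\sum_nn^\varepsilon|\Psi_{\tau_j}(n)|^2<\infty$ for some $\varepsilon>0$
and two times $\tau_1\ne\tau_2$. Take $0<\delta<\min\{1,\varepsilon/2\}$. By
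\eqref{growth} and the Cauchy--Schwarz inequality, the series
\[
G_j(k)=\sum_nd_k(n)\Psi_{\tau_j}(n)
\]
converge locally uniformly in $|{\rm Im}\,k|<\delta$. They define even
holomorphic functions. For $k>0$ the profile of $\Psi_{\tau_j}$ is $c_kG_j(k)$.
Hence $G_2=e^{ik(\tau_2-\tau_1)}G_1$ for $k>0$, and therefore in the whole
strip. As both functions are even, $G_1(k)\sin k(\tau_2-\tau_1)=0$. So $G_1=0$
and the state vanishes.

\begin{theorem}\label{th:nogo}
The energy density is bounded and its spectrum is $[0,\rho_c^{II}]$. For every
nonzero physical state and every $\varepsilon>0$, the expectation value
$\langle V^\varepsilon\rangle_\tau$ is finite for at most one $\tau$.
\end{theorem}

The series for $\langle V\rangle_\tau$ in \cite{K,KP} thus cannot be literal
expectation values in a positive frequency state on this lattice. We now show
what does hold.

\subsection{Effective dynamics}\label{sec:eff}

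Let $\Psi_0$ be a normalized state whose distribution $|\tilde\psi(k)|^2dk$ has
mean $k_0$ and finite standard deviation $\sigma_k$. Define
\begin{equation}\label{f}
f(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\tilde\psi(k)e^{ikx}dk,\qquad
f_\tau(x)=f(x+\tau).
\end{equation}
Then $|f(x)|^2$ is a probability density. It will turn out to be the
distribution of the time of the bounce. We denote its mean and standard
deviation, when they exist, by $x_0$ and $\sigma_x$. We also put
\[
D=-i\partial_x-k_0,\qquad q(x)=k_0h(x),
\]
so that $\|Df_\tau\|=\sigma_k$ and, by \eqref{M}, $|q'|\le Mq$.

\paragraph{The logarithm of the volume.}
Let $u\in C_c^\infty(\R)$. By \eqref{x} we have $-i\partial_b=hD+q$, so that
$n[u]_n=[hDu+qu]_n$. Applying this to $u_\mu=u/(q+\mu)$, with $\mu>0$, gives
\[
[u_\mu]_n-\frac{[u]_n}{n+\mu}=\frac{[hDu_\mu]_n}{n+\mu}.
\]
We integrate over $\mu$ and use
$\int_0^\infty\big(\frac1{q+\mu}-\frac1{n+\mu}\big)d\mu=\ln n-\ln q$. The result
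is
\[
(\ln n)\,(Ju)_n-\big(J(u\ln q)\big)_n=\int_0^\infty\frac{\sqrt n}{n+\mu}\,[hDu_\mu]_n\,d\mu .
\]
Now $\int_0^\infty n(n+\mu)^{-2}d\mu=1$. The Cauchy--Schwarz inequality in
$\mu$, Bessel's inequality in $n$, and $db=dx/h$ therefore give
\[
\|(\ln n)Ju-J(u\ln q)\|^2\le\int_0^\infty d\mu\int_\R h\,|Du_\mu|^2\,dx .
\]
Finally $|Du_\mu|\le(|Du|+M|u|)/(q+\mu)$ and
$\int_0^\infty h\,(q+\mu)^{-2}d\mu=1/k_0$. The exponentially growing factor $h$
has cancelled, and we obtain
\begin{equation}\label{key}
\|(\ln n)Ju-J(u\ln q)\|\le k_0^{-1/2}\big(\|Du\|+M\|u\|\big).
\end{equation}
This cancellation is the reason why all bounds below are uniform in time. The
estimate extends to Schwartz functions $u$, because smooth cutoffs of $u$ and of
$u\ln q$ converge in $H^1$.

\paragraph{Exponentiation.}
For real $\xi$ and $u\in C_c^\infty(\R)$, componentwise,
\[
\partial_\xi\Big(n^{-i\xi}J(q^{i\xi}u)\Big)
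=-i\,n^{-i\xi}\Big((\ln n)J(q^{i\xi}u)-J(q^{i\xi}u\ln q)\Big),
\]
and
\begin{equation}\label{Dq}
\|D(q^{i\xi}u)\|\le\|Du\|+M|\xi|\,\|u\| .
\end{equation}
Integrating in $\xi$ and using \eqref{key}, we find
\begin{equation}\label{exp}
\|n^{i\xi}Ju-J(q^{i\xi}u)\|\le k_0^{-1/2}|\xi|\Big(\|Du\|+M\big(1+\tfrac12|\xi|\big)\|u\|\Big).
\end{equation}
Both sides are continuous in $u\in H^1$, so \eqref{Dq} and \eqref{exp} hold for
all $u\in H^1$.

\paragraph{Physical states.}
For $u\in L^2(\R)$ let $Pu\in\mathcal H$ be the state whose profile is the
restriction of $\hat u$ to $k>0$. Then $\|P\|=1$ and $\Psi_\tau=Pf_\tau$.
Moreover $\langle Pf_\tau,Pu\rangle=\langle f_\tau,u\rangle$ for all $u$,
because $f_\tau$ contains only positive frequencies.

Put $\kappa_0=\kappa(k_0)$ and $m(k)=\sqrt{\kappa(k)/\kappa_0}$. By
\eqref{kappa},
\[
|m-1|\le|m^2-1|\le\frac{|k-k_0|}{k_0}\quad(k>0),\qquad
m\le1\le\frac{|k-k_0|}{k_0}\quad(k<0).
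\]
Together with \eqref{prof} this gives
\begin{equation}\label{JP}
\|\kappa_0^{-1/2}Ju-Pu\|\le\sqrt2\,\|Du\|/k_0 .
\end{equation}
We apply \eqref{JP} to $f_\tau$ and to $q^{i\xi}f_\tau$, and combine it with
\eqref{Dq}, \eqref{exp} and $\kappa_0>k_0$:
\begin{align}
\|n^{i\xi}\Psi_\tau-P(q^{i\xi}f_\tau)\|
&\le\frac1{k_0}\Big[\sqrt2\,\sigma_k+|\xi|\big(\sigma_k+M+\tfrac12M|\xi|\big)
+\sqrt2\,\big(\sigma_k+M|\xi|\big)\Big]\nonumber\\
&\le r(\xi):=\frac{(3+|\xi|)(\sigma_k+M|\xi|)}{k_0}.\label{vec}
\end{align}
Taking the inner product with $\Psi_\tau$, and using that $h$ is even, proves
part (a) of the theorem below.

\paragraph{Concentration.}
Assume $\sigma_x<\infty$ and let $Y=\ln\big(V/\Veff(\tau-x_0)\big)$. The function
$l_\tau(x)=\ln q(x)-\ln q(x_0-\tau)$ satisfies
\begin{equation}\label{l}
|l_\tau(x)|\le M|x+\tau-x_0|,\qquad|l_\tau'|\le M .
\end{equation}
Hence \eqref{vec} gives
\[
\|(e^{i\xi Y}-1)\Psi_\tau\|\le r(\xi)+\|(e^{i\xi l_\tau}-1)f_\tau\|\le r(\xi)+|\xi|M\sigma_x .
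\]
The average of $|e^{i\xi Y}-1|^2$ over $0\le\xi\le2/\varepsilon$ equals
$2-\varepsilon\sin(2Y/\varepsilon)/Y$. This is nonnegative, and it is at least
$1$ when $|Y|\ge\varepsilon$. Averaging the square of the last inequality proves
part (b).

Lastly let $\tilde\psi\in C_c^\infty(0,\infty)$, and let $\chi$ be the Schwartz
function with $\hat\chi=\tilde\psi/\sqrt\kappa$ for $k>0$ and $\hat\chi=0$ for
$k\le0$. By \eqref{prof}, $\Psi_\tau=J\chi_\tau$ exactly, where
$\chi_\tau(x)=\chi(x+\tau)$. So \eqref{key} gives
\[
\|Y\Psi_\tau\|\le k_0^{-1/2}\big(\|D\chi\|+M\|\chi\|\big)+\|J(l_\tau\chi_\tau)\| .
\]
By \eqref{l}, $l_\tau\chi_\tau$ is bounded in $H^1$ uniformly in $\tau$. This
proves part (c).

\begin{theorem}\label{th:main}
Let $\Psi_\tau$ be any normalized physical state for which $p_\phi/\beta\hbar$
has mean $k_0$ and finite dispersion $\sigma_k$. Let $\Veff$ and $f$ be given by
\eqref{Veff} and \eqref{f}, and let $M=1+\gamma$.
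\begin{enumerate}
\item[(a)] For all real $\tau$ and $\xi$,
\[
\Big|\big\langle V^{i\xi}\big\rangle_\tau-\int_\R|f(x)|^2\,\Veff(\tau-x)^{i\xi}\,dx\Big|
\le\frac{(3+|\xi|)(\sigma_k+M|\xi|)}{k_0}.
\]
\item[(b)] If $\sigma_x<\infty$, then for all real $\tau$ and all $\varepsilon>0$,
\[
{\rm Prob}_\tau\Big(\Big|\ln\frac V{\Veff(\tau-x_0)}\Big|\ge\varepsilon\Big)
\le\Big[\frac{2M\sigma_x}\varepsilon+\Big(3+\frac2\varepsilon\Big)
\frac{\sigma_k+2M/\varepsilon}{k_0}\Big]^2 .
\]
\item[(c)] If $\tilde\psi\in C_c^\infty(0,\infty)$, then
$\ \sup_\tau\big\langle\ln^2\big(V/\Veff(\tau-x_0)\big)\big\rangle_\tau<\infty$.
\end{enumerate}
For sLQC the same statements hold with $g=0$, $M=1$ and $\alpha$ replaced by
$2\alpha$.
\end{theorem}

The quantity $\langle V^{i\xi}\rangle_\tau$ is the characteristic function of
$\ln V$, so part (a) concerns the whole distribution of the volume. It says that
the quantum universe behaves as an ensemble of effective universes whose bounce
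times are distributed by $|f|^2$. All moments of $|f|^2$ are kept, and the error
does not depend on them. The state may therefore be arbitrarily spread in the
time of the bounce.

Part (b) is the rigorous form of the agreement with effective dynamics found in
\cite{K}. If $\sigma_k=O(k_0^{1/2})$ and $\sigma_x=O(k_0^{-1/2})$, the relative
deviation of $V$ from the effective trajectory is $O(k_0^{-1/2})$ in
probability, uniformly in $\phi\in\R$.

The states in part (c) form a dense set invariant under the evolution. On this
set, (c) confirms the conjecture of \cite{Kam} about $\ln V$, for both mLQC-II
and sLQC.

\subsection{Cosmological constant}\label{sec:Lambda}

Theorem~\ref{th:sa} leaves open the range $0<\lambda<4a^2$. There \eqref{three}
gives $0<\lambda'<4$. By Section~\ref{sec:vol}, $T_{0,\lambda'}$ differs by a
bounded operator from the Jacobi matrix $n(2-\lambda'-2\cos b)n$. At eigenvalue
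zero, the recurrence of this matrix has the two independent solutions
$e^{\pm inb_0}/n$, where $2\cos b_0=2-\lambda'$. Both are square summable. By
(A1), (A2) and Theorem~\ref{th:equiv}, the deficiency indices of $T_{g,\lambda}$
are $(1,1)$.

Now let $\lambda<0$, so that $F-\lambda>0$. On the circle consider
\begin{equation}\label{L}
\mathcal L=-\big(\sqrt{F-\lambda}\;\partial_b\big)^2,\qquad
\vartheta(b)=\int_0^b\frac{db'}{\sqrt{F(b')-\lambda}},\qquad L=\vartheta(2\pi).
\end{equation}
The eigenspaces of $\mathcal L$ are the constants and the planes $\mathcal E_m$
spanned by $e^{\pm2\pi im\vartheta/L}$, $m\ge1$, with eigenvalues
$(2\pi m/L)^2$. Together they span a dense subspace of $C^\infty(S^1)$. We also
have
\[
\mathcal Le^{inb}=\sum_jF_j\,n\big(n+\tfrac j2\big)e^{i(n+j)b}-\lambda n^2e^{inb}.
\]
The coefficient $n(n+j/2)$ vanishes for $n=0$ and for $(n,j)=(\pm1,\mp2)$. So
$\mathcal L$ preserves both the modes $n\ge0$ and the modes $n\le0$.

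Define $J$ on $C^\infty(S^1)$ by the Fourier coefficients, as in \eqref{J}. It
is continuous, has dense range in $\mathcal H$, annihilates constants, and
satisfies $J\mathcal L=\overline T_{g,\lambda}J$. Hence the spaces
$J\mathcal E_m$ consist of eigenvectors and span a dense subspace of
$\mathcal H$.

Each $J\mathcal E_m$ is one-dimensional. Indeed, the real nonconstant function
$u=\cos(2\pi m\vartheta/L)$ has both positive and negative modes, so $Ju\ne0$.
Its part with negative modes solves the eigenvalue equation up to an additive
constant. After adding a suitable constant to this part, we obtain a nonzero
element of $\mathcal E_m$ which is annihilated by $J$.

\begin{theorem}\label{th:Lambda}
On $\mathcal H$, the operator $T_{g,\lambda}$ is essentially self-adjoint if and
only if $\Lambda\le0$ or $\Lambda\ge8\pi G\rho_c^{II}$. Otherwise its deficiency
indices are $(1,1)$. For $\Lambda<0$ the spectrum of $\sqrt\Theta$ is simple and
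equals
\[
\{\,2\pi\beta\hbar\,m/L:\ m=1,2,\dots\},
\]
with $L$ given by \eqref{L}. Every physical state is then exactly periodic in
$\phi$ with period $L/\beta$.
\end{theorem}

Since $|db/d\tau|=\sqrt{F-\lambda}$ along effective trajectories, $L/\beta$ is
exactly their period. The self-adjointness statement is the counterpart of the
result of \cite{KPL} for mainstream LQC. Spectra for $\Lambda<0$ were computed
numerically for mainstream LQC in \cite{BP,KozP}, and exact periodicity with a
dust clock was found in \cite{HP}.

\section{Conclusion}\label{sec:concl}

We have solved mLQC-II by writing its evolution operator in the Laguerre
representation, where it is a Liouville Hamiltonian. This gave its spectral
decomposition in closed form, and then a bound on the difference between quantum
and effective dynamics that holds at all times. The regularizations can now be
compared as follows.

\begin{itemize}
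\item mLQC-II and sLQC have the same evolution operator up to a dilation. With a
cosmological constant satisfying $1+\gamma^2\lambda>0$, one must also rescale
the clock and change the value of $\Lambda$. The physical difference between the
two models lies in which operator is called the volume.
\item In both models the spectrum of the energy density ends exactly at the
bounce density of the effective dynamics. This is $\rho_c$ for sLQC, where the
bound is due to \cite{ACS}, and $4(1+\gamma^2)\rho_c$ for mLQC-II.
\item In both models, for $\Lambda=0$, positive powers of the volume have
infinite expectation values at all but at most one time. The distribution of the
volume nevertheless follows the effective trajectories, with the error given in
Theorem~\ref{th:main}.
\item The identity $T=K^2+(1+g)A^2$ holds for every real $g$, and mLQC-I
corresponds to $g=-(1+\gamma^2)$ on the lattice $v=4n$. Its Liouville potential
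is thus turned upside down. This explains why that model, unlike the other two,
requires a choice of self-adjoint extension \cite{ADLP}.
\end{itemize}

The exact results use the factor ordering \eqref{Theta} and, apart from
Theorem~\ref{th:sa}, the lattice through $v=0$. Theorem~\ref{th:main} is proved
for $\Lambda=0$. We have not treated its extension to other lattices or to
$\Lambda\ne0$.

\appendix
\section{Quoted results}

\begin{enumerate}
\item[(A1)] A nonnegative symmetric operator $S$ is essentially self-adjoint if
and only if $\ker(S^*+1)=\{0\}$. Adding a bounded symmetric operator does not
change deficiency indices \cite{RS}.

\item[(A2)] A real Jacobi matrix on a half-line, with nonzero off-diagonal
entries, has deficiency indices $(1,1)$ if all solutions of its recurrence at
one value of the spectral parameter are square summable \cite{Teschl}.

\item[(A3)] The Laguerre polynomials $p_n=L^{(1)}_{n-1}$, $n\ge1$, are a complete
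orthogonal system for the weight $ue^{-u}$ on $\R_+$, with squared norms $n$.
With $p_0=0$ they satisfy \cite[Ch.~18]{DLMF}
\begin{gather*}
up_n''+(2-u)p_n'+(n-1)p_n=0,\qquad up_n=n\,(2p_n-p_{n+1}-p_{n-1}),\\
|p_n(u)|\le ne^{u/2},\qquad
\sum_{n\ge1}p_n(u)z^{n-1}=(1-z)^{-2}e^{-uz/(1-z)}\quad(|z|<1).
\end{gather*}

\item[(A4)] For $a>0$ the operator $-(y\partial_y)^2+a^2y^2$ is self-adjoint on
its maximal domain in $L^2(\R_+,dy/y)$. The Kontorovich--Lebedev transform
\[
\psi\mapsto\frac{\sqrt{2k\sinh\pi k}}\pi\int_0^\infty K_{ik}(ay)\,\psi(y)\,\frac{dy}y
\]
extends to a unitary map onto $L^2(\R_+,dk)$ which turns this operator into
$k^2$; see \cite{Titch} and \cite[\S10.43]{DLMF}. For $|{\rm Im}\,w|<\pi/2$ one
has \cite[6.611.3]{GR}
\[
\int_0^\infty e^{-y\cosh w}K_{ik}(y)\,dy=\frac{\pi\sin kw}{\sinh\pi k\,\sinh w}.
\]
\end{enumerate}

\end{document}
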